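\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\s}{\sigma}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\lk}{\leq_{LK}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}

\title{Every Finite Lattice is an Initial Segment\\ of the LR Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real $B$ compresses at least as well as a real $A$ if $K^B(\s)\leq^+K^A(\s)$ for all strings $\s$. The resulting degrees are the $LK$ degrees, which coincide with the $LR$ degrees of relative randomness. We determine their finite initial segments: the finite lower cones are exactly the finite lattices, and the finite initial segments are exactly the finite meet-semilattices. It follows that the $\forall\exists\forall$ theory of the structure is undecidable. For each finite lattice we build a $\Pi^0_1$ class, carrying a measure, in which almost every member has that lattice as its lower cone. The construction also applies to every computable, locally finite, well-founded lattice with a greatest element. Its algebraic ingredient is a representation of an arbitrary finite lattice by subgroups of a finite group whose averaging operators almost commute.
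\end{abstract}

\section{Compressive Power}

The quantity $K(\s)-K^A(\s)$, where $K$ is prefix-free complexity, measures the help that an oracle $A$ gives in describing a string $\s$. Levin's mutual information of two reals \cite{levin} depends on each real only through this function. The function is bounded exactly when $A$ is $K$-trivial \cite{nies}, and there are only countably many such reals. Hirschfeldt and Weber \cite{hw} showed that a real can have finite self-information without being $K$-trivial. Herbert \cite{herbert} then built perfect sets of reals for which the function stays below any prescribed, suitably approximable function tending to infinity. So there is a great deal of room just above the $K$-trivials, and one would like to know how it is ordered. The natural ordering is due to Nies \cite{nies}.

\begin{definition}
$A\lk B$ if $K^B(\s)\leq^+K^A(\s)$ for all $\s$. The \emph{lower cone} of $B$ is the partial order of the $LK$ degrees of reals $A\lk B$. An \emph{initial segment} is a nonempty, downward closed set of degrees.
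\end{definition}

Here $\leq^+$ means inequality up to an additive constant, and random will mean Martin-L\"of random. Kjos-Hanssen, Miller and Solomon \cite{kms} proved that $A\lk B$ if and only if every $B$-random real is $A$-random, which is the relation $A\leq_{LR}B$. Turing reducibility implies $\lk$, and every $LK$ degree is countable \cite{kms}. Lower cones, however, can be uncountable \cite{bls}. Call $X$ \emph{low for $\Omega$} if Chaitin's $\Omega$ is random relative to $X$.

\begin{thm}[Miller \cite{miller}; Barmpalias, Lewis \cite{bl}]\label{countable}
There are only countably many $A\lk X$ if and only if $X$ is low for $\Omega$.
\end{thm}

A minimal pair of $LK$ degrees was constructed in \cite{bln}, while there is none among the $\Delta^0_2$ reals \cite{barm}. See \cite{survey} for a survey. For the Turing degrees much more is classical: Lerman showed that every finite lattice is an initial segment (see \cite{lerman}). We prove the same for compressive power, together with a converse.

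\begin{thm}\label{finite}
A finite partial order is isomorphic to a lower cone of the $LK$ degrees if and only if it is a lattice. It is isomorphic to an initial segment if and only if it is a nonempty meet-semilattice.
\end{thm}

\begin{cor}\label{undec}
The $\forall\exists\forall$ theory of the $LK$ degrees, as a partial order, is undecidable.
\end{cor}

The existence half of Theorem~\ref{finite} is a case of the next result. A lattice is \emph{locally finite} if its finitely generated sublattices are finite, and \emph{well-founded} if it has no infinite descending chain. Finite lattices and computable successor ordinals satisfy the hypotheses.

\begin{thm}\label{main}
Let $L$ be a computable, locally finite, well-founded lattice with a greatest element. There are a $\Pi^0_1$ class $\PP$ and a $0'$-computable probability measure on $\PP$ such that the lower cone of almost every $X\in\PP$ is isomorphic to $L$.
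\end{thm}

Two things stand in the way of Lerman's proof. By Theorem~\ref{countable} the real $X$ must be low for $\Omega$, and forcing with computable trees does not produce such reals. We must also control reals $A\lk X$ that $X$ can only approximate. We deal with both by pruning a tree in a way that imitates random choice. This needs lattice tables with a strong mixing property. Distributive lattices have such tables, built from independent coordinates, but a general lattice does not obviously have them. Section 3 constructs them for every finite lattice.

Several ideas are borrowed. Herbert \cite{herbert} prunes to the branch on which the oracle machine has spent the most mass, and the first term of our potential is an averaged form of that rule. Lattice tables come from the study of the Turing degrees \cite{lerman}. The near orthogonality of subgroups over large fields is familiar from work on property (T) \cite{ej}. Our derandomization is the method of pessimistic estimators \cite{raghavan}. Background on randomness can be found in \cite{dh}.

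\section{Reals That Are Low for $\Omega$}

Let $n_0,n_1,\dots$ be the lengths of the halting programs of the universal machine, in order of enumeration. Put $\Delta_s=2^{-n_s}$ and $\Omega_s=\sum_{u<s}\Delta_u$. Then $\Omega=\lim_s\Omega_s$ lies in $(0,1)$ and $\Omega\equiv_T0'$. The \emph{weight} of a set $S$ of stages is $\wt(S)=\sum_{s\in S}\Delta_s$. An \emph{$m$-interval} is an interval $[k2^{-m},(k+1)2^{-m})$ with $k$ an integer.

A $Z$-random real lies in only finitely many members of a \emph{Solovay test} relative to $Z$, that is, a uniformly $\Sigma^0_1(Z)$ sequence of sets with summable measures. Lowness for $\Omega$ is closed downward under $\lk$. We use the following published results, relativized to an oracle.

\begin{itemize}
\item[(F1)] \cite{nies,hns} The following are equivalent: $A$ is \emph{$K$-trivial over $X$}, meaning $K^X(A\rs n)\leq^+K^X(n)$; $A\oplus X\lk X$; $A\leq_TX\oplus R$ for some $R$ that is random relative to $A\oplus X$. The class of such $A$ is closed under $\oplus$.
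\item[(F2)] \cite{nies} If $A$ is $K$-trivial over $X$, then $A\leq_TX\oplus C$ for some $X$-c.e.\ set $C$ that is $K$-trivial over $X$.
\item[(F3)] \cite{bdnm} Suppose $h$ is computable and $\sum_n2^{-h(n)}$ is finite and $X$-random. If $K^X(A\rs n)\leq^+h(n)$, then $A$ is $K$-trivial over $X$.
\item[(F4)] (Sacks; see \cite{dh}) If $\nu$ is a $Z$-computable measure and $\Phi(Z\oplus Y)=A$ for a set of $Y$ of positive $\nu$-measure, then $A\leq_TZ$.
\end{itemize}

The next lemma and Lemma~\ref{transfer} are easy consequences of these facts, and may be known.

\begin{lemma}\label{trivialover}
If $X$ is low for $\Omega$ and $A\lk X$, then $A$ is $K$-trivial over $X$.
\end{lemma}
\begin{proof}
We have $K^X(A\rs s)\leq^+K^A(A\rs s)\leq^+K(s)\leq^+n_s$. Since $\sum_s2^{-n_s}=\Omega$ is $X$-random, (F3) applies.
\end{proof}

We now list the approximations that the construction must handle. For $i=\langle i_0,i_1\rangle$ and a finite string $\rho$, enumerate $W^\rho_{i_1}$ for $|\rho|$ steps. Let $\Gamma_i(\rho,x)=1$ if $\Phi_{i_0}(\rho\oplus W^\rho_{i_1};x)$ then outputs $1$ within $|\rho|$ steps, and let $\Gamma_i(\rho,x)=0$ otherwise. Let $\ell_s(x)$ be the least $u$ such that $\Omega_u$ and $\Omega_s$ lie in the same $x$-interval. It is nondecreasing in $s$ and has a limit $\ell(x)$.

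Let $A_{i,s}(Y)$ be the string of length $s$ whose $x$th bit is $\Gamma_i(Y\rs\ell_s(x),x)$. It depends only on $Y\rs s$. For every $Y$ the limit $A_i(Y)$ exists, and it is uniformly computable from $Y\oplus0'$.

\begin{lemma}\label{normal}
Let $X$ be low for $\Omega$ and $A\lk X$. After changing finitely many bits of $A$, there are an index $i$, a function $h$, and a real $Z$ that is low for $\Omega$ and computes $X$, $A$ and $h$, such that $A=A_i(X)$ and
$$A_{i,s}(X)\rs u=A\rs u\qquad\text{whenever } s\geq h(u).$$
\end{lemma}
\begin{proof}
Take $C$ from Lemma~\ref{trivialover} and (F2), and let $Z=X\oplus C$. By (F1), $Z$ is low for $\Omega$. For a suitable $i$, $Z$ computes a function $h_0$ such that $\Gamma_i(X\rs s,x)=A(x)$ for all $s\geq h_0(x)$.

If $\ell(x)<h_0(x)$, then $\Omega$ lies in the $x$-interval of $\Omega_{h_0(x)}$. These intervals form a Solovay test relative to $Z$, so $\ell(x)\geq h_0(x)$ for almost all $x$. For each such $x$, $Z$ can find an $s>x$ with $\ell_s(x)\geq h_0(x)$. From that stage on, the $x$th bit of the approximation is $A(x)$. The finitely many remaining $x$ are handled nonuniformly.
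\end{proof}

\begin{lemma}\label{transfer}
Let $X$ be low for $\Omega$ and $A,B\lk X$. Then $A\oplus B\lk X$. Moreover, $A\lk B$ if and only if $A\leq_TB\oplus0'$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{trivialover} and (F1). So $\Omega$ is random relative to $A\oplus B$. If $A\leq_TB\oplus\Omega$, then (F1) gives $A\lk B$. The converse is Lemma~\ref{normal} with $B$ in place of $X$.
\end{proof}

An oracle that is low for $\Omega$ cannot tell when the approximation to $\Omega$ is about to settle. We need this in three forms. The first two are variants of arguments in \cite{ks,bl,blp}.

\begin{lemma}\label{timing}
Let $Z$ be low for $\Omega$.
\begin{itemize}
\item[(a)] If the sets $S_m$ are uniformly $Z$-computable and $\sum_m\wt(S_m)<\infty$, then only finitely many of them are cofinite.
\item[(b)] If $h\leq_TZ$, then $\Omega_{h(u)}-\Omega_u\leq(\Omega-\Omega_u)/4$ for almost all $u$.
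\item[(c)] Let $M$ be an infinite computable set of positive integers, no two consecutive. Let $V_m$, for $m\in M$, be uniformly $Z$-computable cofinite sets. Put $q_m=2^{-m}\lfloor2^m\Omega\rfloor$. Then for infinitely many $m\in M$, the number $2^mq_m$ is odd and
$$\wt\{u\in V_m:\ q_m-2^{-m}\leq\Omega_u<q_m-2^{-m-1}\}>4^{-m}.$$
\end{itemize}
\end{lemma}
\begin{proof}
(a) For each maximal run of consecutive members of $S_m$, starting at $p$ say, enumerate $(\Omega_p,2\Omega_{s+1}-\Omega_p)$ for each $s$ in the run. The union of these intervals has measure at most $2\wt(S_m)$. It contains $\Omega$ if $S_m$ is cofinite.

(b) We may assume that $h$ is increasing and $h(u)>u$. Put $u_0=0$, $u_{k+1}=h(u_k)$ and $\delta_k=\Omega_{u_{k+2}}-\Omega_{u_k}$. Since $\sum_k\delta_k\leq2$, a Solovay test shows that $\Omega\geq\Omega_{u_k}+5\delta_k$ for almost all $k$. For such $k$ and $u_k\leq u<u_{k+1}$, we have $\Omega_{h(u)}-\Omega_u\leq\delta_k$ and $\Omega-\Omega_u\geq4\delta_k$.

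(c) For $m\in M$, call an $(m+1)$-interval $J$ \emph{rich} if $\{u\in V_m:\Omega_u\in J\}$ has weight above $4^{-m}$. Let $S_m$ consist of those $u\in V_m$ for which
$$\wt\{v\in V_m:\ v\leq u,\ \Omega_v\text{ and }\Omega_u\text{ lie in the same $(m+1)$-interval}\}\leq4^{-m}.$$
Then $\wt(S_m)\leq2^{m+1}4^{-m}$. If the $(m+1)$-interval containing $\Omega$ is not rich, then $S_m$ is cofinite. By (a), that interval is rich for almost all $m\in M$.

Cut each $(m-1)$-interval into quarters $J_0,J_1,J_2,J_3$, from left to right. Using $Z$, enumerate a set $O_m$ as follows. Always include $J_1$. Include $J_0$ if it becomes rich. Include $J_2$ and $J_3$ if $\Omega_s$ passes the right end of $J_0$ without $J_0$ having become rich.

At most three quarters of each $(m-1)$-interval are included. Since no two members of $M$ are consecutive, the intersection of any $k$ of the sets $O_m$ has measure at most $(3/4)^k$. If the conclusion of (c) failed, then $\Omega$ would lie in $O_m$ for almost all $m\in M$, and so would not be $Z$-random.
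\end{proof}

\section{Building the Tables}

The real $X$ will have a part $X_a$ for each $a\in L$. Ideally $X_a$ and $X_b$ would be independent given $X_{a\wedge b}$. This cannot be arranged in general. In the pentagon we have $a<c\leq a\vee b$ and $b\wedge c=0$. If $X_c$ is independent of $X_b$ and is a function of $X_a$ and $X_b$, then it is a function of $X_a$ alone. What can be arranged is approximate independence in operator norm.

For a subgroup $H$ of a finite group $G$, let $E_H$ be the operator on $\ell^2(G)$ that averages a function over each coset $gH$. It is an orthogonal projection.

\begin{lemma}\label{groups}
Given a finite lattice $\Lambda$ and a rational $\epsilon>0$, we can effectively find finite groups $G_\kappa$, for $\kappa\in\Lambda$, all contained in the group $G$ assigned to the greatest element, such that, writing $E_\kappa$ for $E_{G_\kappa}$:
\begin{itemize}
\item[(a)] $G_{\kappa\wedge\kappa'}=G_\kappa\cap G_{\kappa'}$;
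\item[(b)] if $\kappa<\kappa'$ then $[G_{\kappa'}:G_\kappa]\geq1/\epsilon$;
\item[(c)] $\|E_\kappa E_{\kappa'}-E_{\kappa\vee\kappa'}\|\leq\epsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
The conditions are decidable, so it is enough to prove existence. By the theorem of Pudl\'ak and T\r{u}ma \cite{pt}, $\Lambda$ is isomorphic to a sublattice of the lattice of partitions of some finite set $\{1,\dots,n\}$, ordered by refinement.

Let $q$ be a prime. For a set $B$ of coordinates, let $\GL(B)\leq\GL_n(\F_q)$ act on the coordinates in $B$ and fix the others. For a partition $\alpha$, put $G_\alpha=\prod_{B\in\alpha}\GL(B)$. Then (a) is clear. If $\alpha<\beta$, then $G_\beta$ contains a group of $q$ elementary matrices that meets $G_\alpha$ trivially. So (b) holds for large $q$.

For (c) we may work in $\ell^2(\GL_n(\F_q))$. Write $E_B$ for $E_{\GL(B)}$. Write $\approx$ when the difference tends to $0$ in norm as $q\to\infty$, with $n$ fixed. We first show that
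\begin{equation}\label{edge}
E_BE_{\{i,j\}}\approx E_{B\cup\{j\}}\qquad(i\in B,\ j\notin B).
\end{equation}

Let $r=|B|+1$. The group $\GL(B\cup\{j\})$ acts transitively on the set $Q_r$ of pairs $(v,\varphi)$, where $v$ is a vector and $\varphi$ is a covector on these $r$ coordinates with $\varphi(v)=1$. There are $(q^r-1)q^{r-1}$ such pairs, and the stabilizer of $(e_j,e_j^*)$ is $\GL(B)$. Let $Q_r'\subseteq Q_r$ be defined by $v_j\varphi_j\neq1$. Each of the $q^2-q+1$ possible values of $(v_j,\varphi_j)$ occurs in $Q'_r$ exactly $(q^{r-1}-1)q^{r-2}$ times. Hence
$$\frac{|Q_r'|}{|Q_r|}=\frac{(q^2-q+1)(q^{r-1}-1)}{q(q^r-1)}\geq\frac{q^2-q+1}{q(q+1)}\geq1-\frac2q.$$

Choose $h_1,h_3\in\GL(B)$ and $h_2\in\GL(\{i,j\})$ uniformly and independently. The pair $h_2(e_j,e_j^*)$ is uniform on $Q_2$. So with probability at least $1-2/q$ it has $v_j\varphi_j\neq1$, and given this event $(v_j,\varphi_j)$ is uniform on its possible values. On this event $h_1$ makes the $B$-part of the pair uniform among those whose pairing is the nonzero number $1-v_j\varphi_j$. Thus, given the event, $h_1h_2(e_j,e_j^*)$ is uniform on $Q_r'$.

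It follows that $h_1h_2h_3$ is within $2/q$ of uniform on $\GL(B\cup\{j\})$ in total variation. For $D=E_{\{i,j\}}E_B-E_{B\cup\{j\}}$ we therefore have
$$\|D\|^2=\|D^*D\|=\|E_BE_{\{i,j\}}E_B-E_{B\cup\{j\}}\|\leq4/q,$$
which proves (\ref{edge}).

Now suppose $i\in B\cap C$, and list $C\setminus B$ as $j_1,\dots,j_k$. Then $E_C=E_{\{i,j_1\}}\cdots E_{\{i,j_k\}}E_C$, so (\ref{edge}) gives $E_BE_C\approx E_{B\cup C}E_C=E_{B\cup C}$. Operators for disjoint sets commute, and $E_\alpha=\prod_{B\in\alpha}E_B$. So $E_\alpha E_C\approx E_{\alpha'}$, where $\alpha'$ is obtained by merging all blocks of $\alpha$ that meet $C$. Doing this for each block $C$ of $\beta$ gives $E_\alpha E_\beta\approx E_{\alpha\vee\beta}$.
\end{proof}

Fix $L$ as in Theorem~\ref{main}, with least element $0$ and greatest element $1\neq0$. Fix a computable chain $L_0\subseteq L_1\subseteq\cdots$ of finite sublattices that contain $0$ and $1$ and have union $L$. For finite $L$, take $L_k=L$.

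A \emph{table} is a finite set with a symmetric function $\tp$ from pairs to $L$, the \emph{type}, such that $\tp(\s,\tau)=1$ exactly when $\s=\tau$, and
$$\tp(\s,\rho)\geq\tp(\s,\tau)\wedge\tp(\tau,\rho).$$
Write $\s\equiv_a\tau$ if $a\leq\tp(\s,\tau)$. This is an equivalence relation. We call its classes \emph{$a$-classes} and write them $[\s]_a$.

We define a computable sequence of tables $\Theta_k$, with the types of $\Theta_k$ in $L_k$. Their elements are the \emph{nodes of level $k$}. The table $\Theta_0$ has one node. Given $\Theta_k$, put
$$\epsilon_k=2^{-6k-4}\,|\Theta_k|^{-2}\,|L_{k+1}|^{-1}.$$
Let $\Lambda$ consist of a least element together with the pairs $\langle a,\s\rangle=(a,[\s]_a)$, for $a\in L_{k+1}$ and $\s\in\Theta_k$. Put $\langle a,\s\rangle\leq\langle b,\tau\rangle$ if $b\leq a$ and $\s\equiv_b\tau$. This is a finite lattice with greatest element $\langle0,\s\rangle$, in which
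\begin{equation}\label{ops}
\begin{aligned}
\langle a,\s\rangle\vee\langle b,\tau\rangle&=\langle a\wedge b\wedge\tp(\s,\tau),\ \s\rangle,\\
\langle a,\s\rangle\wedge\langle b,\s\rangle&=\langle a\vee b,\ \s\rangle.
\end{aligned}
\end{equation}
Apply Lemma~\ref{groups} to $\Lambda$ and $\epsilon_k$, obtaining a group $G^{(k)}$ with subgroups $G_{a,\s}$.

The \emph{children} of $\s$ are the pairs $(\s,gG_{1,\s})$ for $g\in G^{(k)}$. We write such a pair as $g\s$, and let $\Theta_{k+1}$ be the set of all children. For $a\in L_{k+1}$, declare
$$g\s\equiv_ah\tau\quad\Longleftrightarrow\quad\s\equiv_a\tau\ \text{ and }\ gG_{a,\s}=hG_{a,\s}.$$
These are well-defined equivalence relations. The set of $a$ for which a given pair is equivalent contains $0$ and is closed downward. By (\ref{ops}) and Lemma~\ref{groups}(a) it is closed under joins. Its greatest element is the type of the pair, and this makes $\Theta_{k+1}$ a table.

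Write $\rho|k$ for the ancestor of $\rho$ at level $k$. Let $\Xi$ be the space of paths $\xi=(\xi_k)_k$ through the tree of nodes. Let $\mu$ be the measure on $\Xi$ under which all children of a node are equally likely. We also write $\mu$ for the induced measure on each level.

A \emph{section} from level $k$ to level $n\geq k$ is a map $\pi\s=g_{n-1}\cdots g_k\s$ with $g_j\in G^{(j)}$. A \emph{random section} has the $g_j$ uniform and independent. Then $\pi\s$ has the law of $\mu$ conditioned on $\s$. We record three properties.

\begin{itemize}
\item[(T1)] Sections preserve types. Passing to ancestors does not lower types.
\item[(T2)] Let $\omega$ be an $a$-class of level $n$, and let $\omega'$ be the $a$-class of level $k\leq n$ that contains its ancestors. Under $\mu$ conditioned on $\omega$, the ancestor at level $k$ has the law of $\mu$ conditioned on $\omega'$.
\item[(T3)] Let $a<a'$ in $L_{k+1}$. Among the children of $\s\in\Theta_k$ that lie in a given $a$-class, any one $a'$-class contains a proportion at most $\epsilon_k$.
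\end{itemize}
(T1) is immediate. (T2) holds because, by (T1), $\Pr[\pi\s\in\omega]$ is the same for all $\s\in\omega'$. (T3) is Lemma~\ref{groups}(b).

For $\xi\in\Xi$, put $\xi^a=([\xi_k]_a)_k$. By (T2), the conditional measure given $\xi^a$ has marginals $\mu(\,\cdot\mid[\xi_k]_a)$. We call it $\mu^{a,\xi}$. It is computable from $\xi^a$.

In what follows, an equation between values of partial functions includes the assertion that both are defined.

\begin{lemma}\label{mixing}
Let $\pi$ be a random section from level $m$ to level $n$. Let $\s,\tau\in\Theta_m$, let $a,b\in L_m$, and put $c=a\wedge b\wedge\tp(\s,\tau)$. Let $\phi$ and $\psi$ be partial functions on $\Theta_n$ that depend only on the $a$-class and the $b$-class, respectively. Then
$$\Pr[\phi(\pi\s)=\psi(\pi\tau)]\leq p^*+\sum_{m\leq k<n}\epsilon_k,$$
where $p^*$ is the probability of agreement when the two nodes are drawn independently given their common $c$-class $\omega$:
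$$p^*=\sum_{\omega,y}\Pr[\pi\s\in\omega]\,\Pr[\phi(\pi\s)=y\mid\pi\s\in\omega]\,\Pr[\psi(\pi\tau)=y\mid\pi\tau\in\omega].$$
\end{lemma}
\begin{proof}
For $m\leq k\leq n$ and $\rho\in\Theta_k$, let $\pi'$ be a random section from level $k$ to level $n$. Define a vector $F_k(\rho)$, indexed by pairs $(\omega,y)$, by
$$F_k(\rho)(\omega,y)=\frac{\Pr[\pi'\rho\in\omega,\ \phi(\pi'\rho)=y]}{\sqrt{\Pr[\pi'\rho\in\omega]}},$$
with $0/0=0$. It has norm at most $1$. By (T1) it depends only on $[\rho]_a$, and its denominators depend only on $[\rho]_c$. Define $F'_k$ from $\psi$ in the same way.

Let $h_k$ be the expected inner product of $F_k$ and $F'_k$ at the images of $\s$ and $\tau$ under a random section to level $k$. Then $h_m=p^*$, and $h_n$ is the probability we wish to bound. We show that $|h_{k+1}-h_k|\leq\epsilon_k$.

Condition on the images $\rho,\rho'$ at level $k$. They have type $\tp(\s,\tau)$. The functions $f(g)=F_{k+1}(g\rho)$ and $f'(g)=F'_{k+1}(g\rho')$ are constant on cosets of $G_{a,\rho}$ and $G_{b,\rho'}$, respectively. Let $E$ average over cosets of $G_{c,\rho}$. Apply (\ref{ops}) and Lemma~\ref{groups}(c) in each coordinate, and then Cauchy--Schwarz. This gives
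$$\big|\Ex_g\langle f,f'\rangle-\Ex_g\langle Ef,Ef'\rangle\big|\leq\epsilon_k.$$

Let $N$ be the index of $G_{c,\rho}$ in $G^{(k)}$. A class $\omega$ lying above $[\rho]_c$ determines one coset of $G_{c,\rho}$. The $(\omega,y)$ coordinate of $Ef$ equals $\sqrt N\,F_k(\rho)(\omega,y)$ on that coset and is $0$ elsewhere. The same holds for $Ef'$ and $F'_k(\rho')$, with the same coset. Coordinates belonging to other classes $\omega$ vanish. Hence $\Ex_g\langle Ef,Ef'\rangle=\langle F_k(\rho),F'_k(\rho')\rangle$, as required.
\end{proof}

\begin{lemma}\label{typical}
For almost every $\xi$ and all $a,b\in L$:
\begin{itemize}
\item[(a)] if $b\not\leq a$, then $\xi^b\not\leq_T\xi^a\oplus0'$;
\item[(b)] every real computable from both $\xi^a\oplus0'$ and $\xi^b\oplus0'$ is computable from $\xi^{a\wedge b}\oplus0'$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Apply (T3) to $a<a\vee b$ at all large levels. It shows that $\mu^{a,\xi}$ gives probability $0$ to each single sequence of $b$-classes. Only countably many sequences are computable from $\xi^a\oplus0'$.

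(b) Put $c=a\wedge b$ and fix functionals $\Phi,\Phi'$. Let $S$ be the set of $\xi$ for which $\Phi(\xi^a\oplus0')=\Phi'(\xi^b\oplus0')$ is a real not computable from $\xi^c\oplus0'$. Suppose $\mu(S)>0$. By the density theorem there is a node $\s\in\Theta_m$, with $a,b\in L_m$, such that $\mu(S\mid\s)>3/4$.

Draw $\xi$ from $\mu(\,\cdot\mid\s)$, and then $\zeta$ from $\mu^{c,\xi}(\,\cdot\mid\s)$. If $\xi\in S$, then (F4) shows that $\Phi'(\zeta^b\oplus0')=\Phi(\xi^a\oplus0')$ has conditional probability $0$. So for some $x$, the probability that these two computations converge and agree on the first $x$ inputs is less than $1/4$.

Let $\phi$ and $\psi$ give the first $x$ outputs of $\Phi$ and $\Phi'$, when these converge using only the classes up to level $n$. Lemma~\ref{mixing}, with $\tau=\s$, bounds the probability that $\phi(\xi_n)=\psi(\xi_n)$ by $1/4+\sum_k\epsilon_k<1/2$. But as $n\to\infty$, this probability has limit at least $\mu(S\mid\s)$. This is a contradiction.
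\end{proof}

\section{The Construction}

We first describe the idea. The construction keeps one string for each node of some level, and branches one level further at each stage. When $\Omega_s$ enters a new $m$-interval, it uses a section to cut back to one string for each node of level $m$.

Suppose that $A=A_i(X)$ is not computable from the $e$-part of $X$ together with $0'$. Then $A$ eventually has a prefix that is very unlikely given the $e$-part. We call the shortest such prefix a label. If the next section were random, a node of type $e$ with the node of $X$ would almost certainly fail to match this label. Lemma~\ref{timing} will show that such a label is present early enough for infinitely many of the final cuts.

The sections must be chosen computably, so they are not random. Moreover, cuts at higher levels could make all labels alike before level $m$ gets its turn. We therefore choose each section to minimize a potential. The potential records collisions between labels, and also the power of the current strings to predict $\Omega$.

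\medskip\noindent\textbf{The schedule.}
Let $m(s)\geq1$ be the least $m$ such that $\Omega_s$ and $\Omega_{s+1}$ lie in different $m$-intervals. At most $2^m$ stages have $m(s)=m$. Define
$$d(0)=0,\qquad k(s)=\min(d(s),m(s)),\qquad d(s+1)=k(s)+1.$$
Then $d(s)\to\infty$. Let $I_j(s)$ be the set of $u\leq s$ such that $d(u)>j$ and $\Omega_u$ lies in the $j$-interval of $\Omega_s$. If $I_j(s)\neq\emptyset$, then $d(s)>j$. Level $j\geq1$ works on the index $\iota(j)$, the exponent of $2$ in $j$.

\medskip\noindent\textbf{The strings.}
At stage $s$ we have a map $T_s$ from $\Theta_{d(s)}$ to strings of length $s$, whose symbols are nodes. The value of $T_0$ is the empty string. Having chosen a section $\pi_s$ from level $k(s)$ to level $d(s)$, we put
\begin{equation}\label{step}
T_{s+1}(\rho)=T_s\big(\pi_s(\rho|k(s))\big)^\frown\rho.
\end{equation}
Strings in the range of $T_s$ are called \emph{living}. Prefixes of living strings are living. By (T1) and induction,
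\begin{equation}\label{respect}
\rho\equiv_a\rho'\ \Longrightarrow\ T_s(\rho)\text{ and }T_s(\rho')\text{ are $\equiv_a$ in every position.}
\end{equation}
Each position has a known finite alphabet, so we may regard infinite sequences of symbols as reals. Let $\mu_s$ be the image of $\mu$ under $T_s$.

\medskip\noindent\textbf{Labels.}
For $j\geq1$, put
$$w_j=2^{5j+3},\qquad\eta_j=2^{-6j-4}\,|\Theta_{j+1}|^{-2}\min_{\rho\in\Theta_{j+1}}\mu(\rho).$$
Suppose that $d(u)>j$, that $e\in L_{j+1}$, and that $Y$ extends $T_u(\rho)$. A binary string $y$ is \emph{light} (for $j,u,e,Y$) if
$$\mu\{\rho'\in[\rho]_e:\ y\preceq A_{\iota(j),u}(T_u\rho')\}\leq\eta_j\,\mu([\rho]_e).$$
This depends on $Y$ only through $[\rho]_e$. The \emph{label} $\lambda_{j,u,e}(Y)$ is the shortest light prefix of $A_{\iota(j),u}(Y)$, if there is one.

Let $u\in I_j(s)$, and let $\pi$ be a section from level $j+1$ to level $d(s)$. A \emph{collision} is an ordered pair of distinct nodes $\rho,\rho'\in\Theta_{j+1}$ such that
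$$\lambda_{j,u,e}(T_s\pi\rho)=\lambda_{j,u,e}(T_s\pi\rho'),\qquad\text{where }e=\tp(\rho,\rho').$$
Let $c_{j,u}(s)$ be the expected number of collisions when $\pi$ is random.

\medskip\noindent\textbf{The potential.}
Fix a universal oracle Martin-L\"of test $(U^Y_k)_k$ on the unit interval, with $U_k^Y$ of measure at most $2^{-k-1}$ for every $Y$. For a string $Y$ of length $u$, let $f(Y)$ be the number of $k\leq u$ such that $[\Omega_u,\Omega_{u+1}]$ is covered by the part of $U^Y_k$ enumerated in $u$ steps. Put
$$B_s(Y)=1-\sum_{u<s}f(Y\rs u)\Delta_u,\qquad\bar f(s)=\int f\,d\mu_s.$$
The intervals $[\Omega_u,\Omega_{u+1}]$ do not overlap, so $B_s(Y)\geq0$. The \emph{potential} is the nonnegative rational number
$$\Psi_s=\int B_s\,d\mu_s+\sum_{j\geq1}w_j\sum_{u\in I_j(s)}\Delta_u\,c_{j,u}(s).$$
All the sums are finite, and $\Psi_0=1$.

\medskip\noindent\textbf{Good sections.}
Let $m=m(s)$, and let $\pi$ be a section from level $k(s)$ to level $d(s)$. If $I_m(s)\neq\emptyset$, then $k(s)=m<d(s)$. A stage $u\in I_m(s)$ is \emph{spoiled} by $\pi$ if there are distinct $\s,\tau\in\Theta_m$ such that, with $e=\tp(\s,\tau)$,
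\begin{equation}\label{spoil}
\lambda_{m,u,e}(T_s\pi\s)\text{ is defined and is a prefix of }A_{\iota(m),s}(T_s\pi\tau).
\end{equation}
The section is \emph{good} if the stages it spoils have weight at most $4^{-m}$.

\medskip\noindent\textbf{Stage $s+1$.}
Among the good sections, let $\pi_s$ be the first that minimizes $\Psi_{s+1}$. Define $T_{s+1}$ by (\ref{step}).

\medskip
This completes the construction. Each stage is a finite search, and Lemma~\ref{bound} will show that a good section always exists. Let $\PP$ be the $\Pi^0_1$ class of sequences all of whose prefixes are living.

Let $s_k$ be the last stage with $d(s_k)=k$. For $s\geq s_k$ we have $k(s)\geq k$. So induction on (\ref{step}) gives
\begin{equation}\label{stable}
T_s(\rho)\rs s_k=T_{s_k}(\rho|k)\qquad(s\geq s_k).
\end{equation}
Hence $T(\xi)=\bigcup_kT_{s_k}(\xi_k)$ defines a $0'$-computable homeomorphism from $\Xi$ onto $\PP$. We give $\PP$ the image of $\mu$. By (\ref{stable}), it agrees with $\mu_s$ on strings of any fixed length once $s$ is large.

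For $X\in\PP$, let $X_a\leq_TX$ be the sequence of $a$-classes of the symbols of $X$. If $X=T(\xi)$, then $X_a$ depends only on $\xi^a$ by (\ref{respect}), and
\begin{equation}\label{same}
X_a\oplus0'\equiv_T\xi^a\oplus0'.
\end{equation}

\section{Bounding the Potential}

We first check that each new term of the potential starts out small.

\begin{lemma}\label{new}
If $d(u)>j$, then $w_jc_{j,u}(u)\leq2^{-j}$, whatever sections were chosen before stage $u$.
\end{lemma}
\begin{proof}
Fix distinct $\rho,\rho'\in\Theta_{j+1}$, of type $e$. We apply Lemma~\ref{mixing} from level $j+1$ to level $d(u)$, with $a=b=1$ and with both functions equal to $\lambda_{j,u,e}\circ T_u$.

Let $\omega$ be an $e$-class of level $d(u)$ lying above $[\rho']_e$. Labels are light, so each label has probability at most $\eta_j$ under $\mu(\,\cdot\mid\omega)$. By (T2), the descendants of $\rho'$ have probability at least $\mu(\rho')$ under this measure. Therefore $p^*\leq\eta_j/\mu(\rho')$.

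Since $\sum_{k>j}\epsilon_k\leq2\epsilon_{j+1}$, summing over all pairs gives
$$c_{j,u}(u)\leq2^{-6j-4}+2\,|\Theta_{j+1}|^2\epsilon_{j+1}\leq2^{-6j-3}=2^{-j}/w_j.\qedhere$$
\end{proof}

\begin{lemma}\label{good}
A random section at stage $s+1$ fails to be good with probability at most $4^m(\Psi_s+1)/w_m$, where $m=m(s)$.
\end{lemma}
\begin{proof}
If $I_m(s)$ is empty, every section is good. Otherwise fix $u\in I_m(s)$. Write the random section as $\pi'g$, where $g\in G^{(m)}$ and $\pi'$ goes from level $m+1$ to level $d(s)$. The probability that $\pi'$ has a collision for $u$ is at most $c_{m,u}(s)$.

Fix a $\pi'$ with no collision, and distinct $\s,\tau\in\Theta_m$ of type $e$. For $\rho\in\Theta_{m+1}$, put $Y_\rho=T_s\pi'\rho$ and $\phi(\rho)=\lambda_{m,u,e}(Y_\rho)$. Let $\psi(\rho)$ be the shortest prefix of $A_{\iota(m),s}(Y_\rho)$ that is light for $m,u,e,Y_\rho$, if there is one. By (T1) and (\ref{respect}), the same strings are light for $Y_{g\s}$ and for $Y_{g\tau}$. So (\ref{spoil}) implies $\phi(g\s)=\psi(g\tau)$.

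Consider the children of $\s$ in one $e$-class. Since there is no collision, any two of them with the same value of $\phi$ have type strictly above $e$. Those with a given value therefore lie in at most $|L_{m+1}|-1$ classes, one for each $e'>e$ in $L_{m+1}$. By (T3) they form a proportion at most $(|L_{m+1}|-1)\epsilon_m$. Now Lemma~\ref{mixing}, from level $m$ to level $m+1$, gives
$$\Pr\nolimits_g[\phi(g\s)=\psi(g\tau)]\leq|L_{m+1}|\,\epsilon_m.$$

There are at most $|\Theta_m|^2$ pairs, and $|\Theta_m|^2|L_{m+1}|\epsilon_m\leq1/w_m$. So $u$ is spoiled with probability at most $c_{m,u}(s)+1/w_m$. The expected weight of the spoiled stages is therefore at most $(\Psi_s+1)/w_m$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{bound}
There is a good section at every stage, and $\sum_s\bar f(s)\Delta_s\leq3$.
\end{lemma}
\begin{proof}
Let $\pi_s$ be random for the moment. Then the first $s$ symbols under $\mu_{s+1}$ have, on average, the law $\mu_s$. Since $B_{s+1}$ depends only on these symbols,
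$$\Ex\int B_{s+1}\,d\mu_{s+1}=\int B_s\,d\mu_s-\bar f(s)\Delta_s.$$

Suppose that $u\in I_j(s+1)$ and $u\leq s$. Then $u\in I_j(s)$ and $j<m(s)$, so $j+1\leq k(s)$. A random section from level $j+1$ to level $k(s)$, followed by $\pi_s$, is a random section from level $j+1$ to level $d(s)$. Hence $\Ex\,c_{j,u}(s+1)=c_{j,u}(s)$.

The terms with $u=s+1$ contribute at most $\Delta_{s+1}$, by Lemma~\ref{new}. Terms that leave the potential are nonnegative. Altogether,
\begin{equation}\label{expect}
\Ex\,\Psi_{s+1}\leq\Psi_s-\bar f(s)\Delta_s+\Delta_{s+1}.
\end{equation}

Put $\Pi_s=\prod_{u<s}(1-8^{-m(u)})$. Then $\Pi_s\geq1-\sum_{m\geq1}2^m8^{-m}=2/3$. We prove by induction that $T_s$ is defined and that
\begin{equation}\label{inv}
\Pi_s\Psi_s+\tfrac23\sum_{u<s}\bar f(u)\Delta_u\leq1+\sum_{1\leq u\leq s}\Delta_u.
\end{equation}
This holds for $s=0$. If it holds for $s$, then $\Psi_s\leq3$. By Lemma~\ref{good}, a random section is then good with probability at least $1-8^{-m(s)}$. Since the potential is nonnegative, the minimizing good section satisfies
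$$(1-8^{-m(s)})\Psi_{s+1}\leq\Ex\,\Psi_{s+1}.$$
Multiplying by $\Pi_s$ and using (\ref{expect}) gives (\ref{inv}) for $s+1$. The right side of (\ref{inv}) is always less than $2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{low}
Almost every $X\in\PP$ is low for $\Omega$.
\end{lemma}
\begin{proof}
Suppose that the members of $\PP$ that are not low for $\Omega$ have measure $p>0$, and fix $k$. For each such $X$, the real $\Omega$ lies in the open sets $U^X_0,\dots,U^X_{k-1}$. So $X$ has a prefix all of whose sufficiently long extensions $Y$ satisfy $f(Y)\geq k$. Finitely many of these prefixes cover measure more than $p/2$. Hence $\bar f(s)\geq kp/2$ for all large $s$.

Thus $\bar f(s)\to\infty$. The uniformly computable sets $S_m=\{s:\bar f(s)\geq2^m\}$ are all cofinite, and $\wt(S_m)\leq3\cdot2^{-m}$ by Lemma~\ref{bound}. This contradicts Lemma~\ref{timing}(a) with $Z=\emptyset$.
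\end{proof}

\section{Identifying the Degrees}

For $\xi,\zeta\in\Xi$, the types $\tp(\xi_m,\zeta_m)$ are nonincreasing in $m$. Since $L$ is well-founded, they have a final value, which we call $\tp(\xi,\zeta)$.

\begin{lemma}\label{exclude}
Let $X=T(\xi)$ be low for $\Omega$, and let $A\lk X$. There is a $\Pi^0_1(A\oplus0')$ class $\mathcal Q$, with $X\in\mathcal Q\subseteq\PP$, such that whenever $T(\zeta)\in\mathcal Q$ and $e=\tp(\xi,\zeta)$, we have $A\leq_TX_e\oplus0'$.
\end{lemma}
\begin{proof}
Changing $A$ finitely, take $i$, $h$ and $Z$ from Lemma~\ref{normal}. Choose $u_0$ so that the inequality of Lemma~\ref{timing}(b) holds for all $u\geq u_0$. Let $\mathcal Q$ be the class of $Y\in\PP$ such that, for all $u\geq u_0$ and all $s$,
\begin{equation}\label{Q}
\Omega_{s+1}-\Omega_u>\tfrac14(\Omega-\Omega_u)\ \Longrightarrow\ A_{i,s}(Y)\rs u=A\rs u.
\end{equation}
The hypothesis in (\ref{Q}) is decidable from $0'$, and it implies $s\geq h(u)$. So $\mathcal Q$ is $\Pi^0_1(A\oplus0')$ and contains $X$.

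Let $Y=T(\zeta)\in\mathcal Q$ and $e=\tp(\xi,\zeta)$. Suppose for a contradiction that $A\not\leq_TX_e\oplus0'$. Since $A=A_i(X)\leq_TX_1\oplus0'$, we have $e\neq1$. Let $M$ be the set of $m\geq1$ with $\iota(m)=i$ and $e\in L_m$. For $m\in M$, put
$$V_m=\{u:\ d(u)>m\text{ and }\lambda_{m,u,e}(X)\text{ is defined and is a prefix of }A\}.$$
These sets are uniformly $Z$-computable.

We claim that each $V_m$ is cofinite. By (F4) and (\ref{same}), the set of $\xi'$ with $A_i(T\xi')=A$ is $\mu^{e,\xi}$-null. So there is an $x$ such that
$$\mu^{e,\xi}\{\xi':\ A\rs x\preceq A_i(T\xi')\}\leq\eta_m.$$
Choose $k$ with $s_k\geq x$ and $s_k\geq\ell(x')$ for all $x'<x$, and let $u\geq s_k$. By (\ref{stable}), the first $x$ bits of $A_{i,u}(T_u\rho)$ depend only on $\rho|k$. They depend on it in the same way that the first $x$ bits of $A_i(T\xi')$ depend on $\xi'_k$.

Write $X\rs u=T_u(\rho)$, so that $\rho|k=\xi_k$. By (T2), the ancestor at level $k$ has the same law under $\mu(\,\cdot\mid[\rho]_e)$ as under $\mu^{e,\xi}$. So once $d(u)>m$, the string $A\rs x$ is light for $m,u,e,X$. It is also a prefix of $A_{i,u}(X)$. Hence $u\in V_m$, which proves the claim.

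Now take a large $m\in M$ as in Lemma~\ref{timing}(c), with $\tp(\xi_m,\zeta_m)=e$. Let $V$ be the set of stages displayed there, so that $\wt(V)>4^{-m}$. Since $\Omega-\Omega_u<2^{1-m}$ for $u\in V$, we may assume that all members of $V$ are at least $u_0$.

Let $s$ be the last stage with $\Omega_s<q_m$. Then $\Omega_s$ lies in $[q_m-2^{-m},q_m)$, and $\Omega_{s+1}$ lies in the $m$-interval of $\Omega$. Since $2^mq_m$ is odd, $m(s)=m$. Also $V\subseteq I_m(s)$, so $k(s)=m$. All later stages $s'$ have $m(s')>m$, so $s_m\leq s$. By (\ref{step}) and (\ref{stable}),
$$X\rs s=T_s(\pi_s\xi_m),\qquad Y\rs s=T_s(\pi_s\zeta_m).$$

Let $u\in V$. Then $\Omega_{s+1}-\Omega_u>2^{-m-1}>(\Omega-\Omega_u)/4$, so (\ref{Q}) gives $A\rs u\preceq A_{i,s}(Y)$. The label $\lambda_{m,u,e}(X)$ is a prefix of $A\rs u$. Thus (\ref{spoil}) holds with $\s=\xi_m$ and $\tau=\zeta_m$. So $\pi_s$ spoils every stage in $V$, although it is good. This is a contradiction.
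\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=T(\xi)$ be low for $\Omega$, with $\xi$ satisfying Lemma~\ref{typical}. By Lemma~\ref{low}, almost every member of $\PP$ is of this kind. We show that sending $a$ to the $LK$ degree of $X_a$ is an isomorphism from $L$ onto the lower cone of $X$.

If $a\leq b$, then $X_a\leq_TX_b$. If $a\not\leq b$, then $X_a\not\leq_TX_b\oplus0'$ by Lemma~\ref{typical}(a) and (\ref{same}), so $X_a\not\lk X_b$ by Lemma~\ref{transfer}. Thus the map is an order embedding.

Let $A\lk X$, and let $F=\{e\in L:A\leq_TX_e\oplus0'\}$. This set contains $1$ by Lemma~\ref{transfer}. It is closed under meets by Lemma~\ref{typical}(b). As $L$ is well-founded, $F$ has a least element $a$.

Take $\mathcal Q$ from Lemma~\ref{exclude}. Every $Y=T(\zeta)\in\mathcal Q$ has $\tp(\xi,\zeta)\geq a$, and hence $Y_a=X_a$. To compute $X_a\rs n$ from $A\oplus0'$, enumerate the complement of $\mathcal Q$ until all remaining sequences give the same value of $Y_a\rs n$. This happens by compactness. So $X_a\leq_TA\oplus0'$. Since also $A\leq_TX_a\oplus0'$, Lemma~\ref{transfer} gives $A\equiv_{LK}X_a$.
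\end{proof}

\section{Finite Initial Segments}

\begin{proof}[Proof of Theorem~\ref{finite}]
By Theorem~\ref{main}, every finite lattice is a lower cone; the one-element lattice is the cone of $\emptyset$. A nonempty finite meet-semilattice becomes a lattice when a new greatest element is added, and it is downward closed in that lattice. So it is an initial segment.

Conversely, let $I$ be a finite initial segment. Each $LK$ degree is countable, so by Theorem~\ref{countable} every real with degree in $I$ is low for $\Omega$. Suppose that the degrees of $A$ and $B$ have an upper bound in $I$. By Lemma~\ref{transfer}, the degree of $A\oplus B$ lies below every such upper bound. So it is their least upper bound in $I$.

Since $I$ is finite and has a least element, the common lower bounds of any two of its elements now have a greatest member. Thus $I$ is a meet-semilattice. If $I$ is a lower cone, then it also has a greatest element, and so it is a lattice.
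\end{proof}

\begin{proof}[Proof of Corollary~\ref{undec}]
We use Schmerl's argument for the Turing degrees. The $\exists\forall$ theory of finite lattices, in the language of partial orders, is hereditarily undecidable (see \cite{lerman,niesfrag}). That is, no decidable set of $\exists\forall$ sentences contains all the logically valid ones and consists only of sentences true in every finite lattice.

By Theorem~\ref{finite}, it follows that the set of $\exists\forall$ sentences true in every lower cone is undecidable. A sentence belongs to this set exactly when its relativization to $\{x:x\leq z\}$ holds for all degrees $z$. This is an $\forall\exists\forall$ statement about the $LK$ degrees.
\end{proof}

We have not classified the infinite countable lower cones. By Theorem~\ref{countable} and Lemma~\ref{transfer}, each is an upper semilattice with least and greatest elements. In the Turing degrees every countable structure of this kind occurs \cite{ll}. Our proof uses computability and local finiteness to build the tables, and well-foundedness in Section 6.

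\begin{question}
Is every countable upper semilattice with least and greatest elements isomorphic to a lower cone of the $LK$ degrees? In particular, is the chain $1+\omega^*$?
\end{question}

\end{document}
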